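\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bscr}{\mathscr B}
\newcommand{\Fscr}{\mathscr F}
\newcommand{\Rscr}{\mathscr R}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Monotone stochastic evolution inclusions without compactness]{Ergodicity and synchronization of monotone stochastic evolution inclusions without compactness}
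\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for stochastic evolution inclusions in Hilbert spaces with arbitrary maximal monotone drift and non-degenerate additive trace-class noise. Either the time-averaged laws leave every ball, or there is a unique invariant measure, it is mixing, and any two solutions synchronize almost surely. No compactness, coercivity or strict monotonicity is assumed. For convex gradient flows with degenerate noise, ergodic measures are unique up to translation. Existence rests on a Krylov--Bogoliubov theorem in which boundedness replaces tightness. As examples we treat the sign fast diffusion equation, models of self-organized criticality and the total variation flow in all space dimensions, and we prove exponential mixing for the singular $p$-Laplace equation.
\end{abstract}

\maketitle

\section{Introduction}

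This paper concerns the long-time behaviour of the stochastic evolution inclusion
\begin{equation}\label{eq:main}\begin{split}
dX_t+A(X_t)\,dt&\ni dW_t,\quad t>0,\\
X_0&=x,
\end{split}\end{equation}
where $A$ is a maximal monotone operator on a separable real Hilbert space $H$ and $W$ is an $H$-valued Wiener process. Nothing else is required of $A$. We prove the following.
\begin{enumerate}[(1)]
\item An invariant probability measure exists unless the time-averaged laws of the solutions leave every ball (Theorem \ref{thm:existence}).
\item If an invariant measure exists and the covariance of $W$ is injective, then the measure is unique, every initial law converges to it, and $\norm{X^x_t-X^y_t}\to0$ almost surely for all $x,y$ (Theorem \ref{thm:nondeg}).
\item If $A=\partial\phi$ and $W$ is arbitrary, then all ergodic measures are translates of one another, and solutions synchronize on the support of each of them. There is at most one invariant measure if $\phi$ has exactly one minimizer (Theorem \ref{thm:gradient}).
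\end{enumerate}

Let us explain the difficulties. Monotonicity prevents the distance between two solutions from increasing. It does not force this distance to decrease, and it yields no compactness. Hence neither the dissipativity method nor the Krylov--Bogoliubov theorem applies (cf.\ \cite{DPZ}). Gess and T\"olle \cite{GT14} used instead the lower bound technique of Lasota and Szarek \cite{LS} and of Komorowski, Peszat and Szarek \cite{KPS}, as did the later works \cite{GT16,Neuss}. This technique needs positive average mass in arbitrarily small neighbourhoods of a point or of a compact set. In these works the bound comes from strong, uniform convergence of a deterministic flow, and proving that convergence leads to restrictions on the dimension, the domain or the noise. The outcome is uniqueness of the invariant measure and convergence of time averages. The general criteria for synchronization of Flandoli, Gess and Scheutzow assume asymptotic stability \cite{FGS1}, or an order structure together with mixing \cite{FGS2}. Neither is available for a general $A$.

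Our existence proof is a probabilistic form of the demiclosedness argument behind Browder's fixed point theorem \cite{Browder,Opial}. We take limits of the averaged laws in the weak topology of $H$ and keep the loss of norm as an extra coordinate, as in the space of types of Krivine and Maurey \cite{KM}. This coordinate is a stationary supermartingale, hence constant in time, and this forces the limit to be invariant. For uniqueness and synchronization we start from the fact that two jointly stationary solutions stay at constant distance, which is the analogue of an observation of Dafermos and Slemrod \cite{DS}. By a support theorem, the distance is then preserved under every control. We show that for non-degenerate noise such a pair produces a direction in which the solution moves like a time-changed Brownian motion. This is incompatible with stationarity.

We now describe the applications. Let $\Lambda\subset\R^d$ be bounded and open, and impose Dirichlet boundary conditions. The first example is the generalized fast-diffusion equation
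\begin{equation}\label{eq:FD}
dX_t\in\Delta\Phi(X_t)\,dt+dW_t .
\end{equation}
Ergodicity was proved in \cite{GT14} for $\Phi=\Sgn$ when $d=1$ and for the logarithmic plasma nonlinearity when $d\le2$. Powers $\abs r^{m-1}r$ with $0\vee\frac{d-2}{d+2}<m<1$ were treated by Liu and T\"olle \cite{LT}. Neu\ss{} \cite{Neuss} treated the Zhang model of self-organized criticality, $\Phi(r)=r\one_{\{\abs r>1\}}$, for $d=1$ and noise with a mode bounded away from zero. For the Stefan problem see \cite{BDP}, and \cite{GSZZ} for pure jump noise.

Theorem \ref{thm:FD} covers every dimension, every spatially continuous noise and every everywhere defined maximal monotone graph with $0\in\Phi(0)$ that takes both signs. An invariant measure always exists. Mixing and synchronization hold for every such noise if $\Phi^{-1}(0)=\{0\}$. On a smooth connected domain they hold for every such $\Phi$ as soon as the noise has one nonnegative mode, however small its support. In that case we also obtain an exponential rate in a weaker norm.

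The second example is the $\Phi$-Laplace equation
\begin{equation}\label{eq:PL}
dX_t\in\div\Phi(\nabla X_t)\,dt+dW_t ,
\end{equation}
which includes the $p$-Laplacian, the total variation flow ($p=1$) and the minimal surface flow. For $p\in[1,2)$, existence and uniqueness of the invariant measure in all dimensions were proved in \cite{GT16}, for Neumann conditions on convex domains and bounded noise with values in $H^3$. Theorem \ref{thm:PL} gives mixing and synchronization on any $\Lambda$ for noise with values in $L^q$, $q=2\vee\frac{4d}{d+2}$. For the total variation flow in $d\ge3$ this exponent is sharp: below it there may be no invariant measure.

Polynomial rates for $1<p<2$ were obtained in \cite{LT,SST} under restrictions on $d$. Barrera and T\"olle \cite{BT} proved convergence faster than any power for $p>\frac{2d}{d+2}$. Their main open question is whether the mixing times are logarithmic for degenerate noise, and they also ask how the restriction on $d$ can be relaxed. Theorem \ref{thm:rates} answers the first question affirmatively. It also gives exponential mixing for all $p\ge1$ and $d\ge2$ if the noise is $C^2$ in space and has a mode bounded away from zero. To our knowledge no rate was known for $p=1$. We do not know whether the condition on the mode can be dropped. Multiplicative noise is not treated here.

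\section{Deterministic case}\label{sec:det}

We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $H$, and $B_R$ for the closed ball of radius $R$ about $0$. The closure $D$ of the domain $D(A)$ is convex. Set $J_\lambda=(I+\lambda A)^{-1}$. For $x\in D$ and $f\in L^1_{\rm loc}([0,\infty);H)$ let $u(x;f)\in C([0,\infty);D)$ be the weak solution, in the sense of Br\'ezis, of
\[\dot u+A(u)\ni f,\qquad u_0=x,\]
and let $S(t)x=u_t(x;0)$. We use the following facts from \cite[Chapters II--IV]{Brezis}.
\begin{enumerate}
\item[(D1)] If $x\in D(A)$ and $f$ is a step function, then $u$ is locally Lipschitz and solves the inclusion a.e. Any two weak solutions satisfy, for $s\le t$,
\begin{align*}
\norm{u_t-\tilde u_t}&\le\norm{u_s-\tilde u_s}+\int_s^t\norm{f_r-\tilde f_r}\,dr,\\
\norm{u_t-\tilde u_t}^2&\le\norm{u_s-\tilde u_s}^2+2\int_s^t(f_r-\tilde f_r,u_r-\tilde u_r)\,dr.
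\end{align*}
\item[(D2)] For constant $f$, the $k$-th iterate of $y\mapsto J_{t/k}(y+\frac tkf)$ at $x$ converges to $u_t(x;f)$ as $k\to\infty$.
\item[(D3)] Let $A=\partial\phi$ with $\phi$ proper, convex and lower semicontinuous (l.s.c.). Then $u_t=S(t)x$ is locally Lipschitz on $(0,\infty)$, and $-\dot u_t$ is a.e.\ the element of least norm of $\partial\phi(u_t)$. Moreover $\phi(u_t)\le\phi(z)+\norm{x-z}^2/(2t)$ for all $z$. If $\phi$ has a minimizer, then $u_t$ converges weakly to a minimizer (Bruck \cite{Bruck}). A constant forcing $h$ is covered by passing to $\phi-(h,\cdot)$.
\item[(D4)] As $\eps\downarrow0$, the solution of $\dot u+\eps A(u)\ni h$, $u_0=x$, converges locally uniformly to the solution of $\dot u+\partial I_D(u)\ni h$, $u_0=x$. Here $I_D$ is the convex indicator function of $D$; see \cite[Theorems 2.2 and 3.16]{Brezis}.
\end{enumerate}

Let $E$ be the linear span of $D(A)-D(A)$. By maximality, $A(x)+E^\perp=A(x)$. Hence the component of $f$ in $E^\perp$ has no effect on $u(x;f)$. A \emph{polygonal path} is a continuous, piecewise affine path starting at $0$. The first lemma adapts the estimate of R\u a\c scanu \cite{Rascanu} and C\'epa \cite{Cepa} for the multi-valued Skorokhod problem.

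\begin{lem}\label{lem:path}
Let $F\subset E$ be a finite-dimensional subspace, $R>0$, and let $\Gamma$ be an equicontinuous family of polygonal paths $[0,T]\to F$. There is a constant $C$ such that
\[\sup_{t\le T}\norm{u_t(x;f+\dot g)-u_t(x;f+\dot{\tilde g})}^2\le C\sup_{t\le T}\norm{g_t-\tilde g_t}\]
whenever $g,\tilde g\in\Gamma$, $x\in D\cap B_R$ and $\norm f_{L^1(0,T;H)}\le R$.
\end{lem}

\begin{lem}\label{lem:parallel}
Let $A=\partial\phi$ and let $f$ be a step function. If $u_t(y;f)-u_t(x;f)$ has constant norm on $[0,T]$, then it is constant on $[0,T]$.
\end{lem}
\begin{proof}[Proofs] See Section \ref{pf:det}.\end{proof}

\section{Stochastic evolution inclusions with additive noise}\label{sec:add}

Let $\Sigma$ be the covariance operator of $W_1$, let $\sigma^2=\operatorname{tr}\Sigma<\infty$, and let $\{\Fscr_t\}$ be the completed filtration of $W$. The law of $W_1$ has support $H_W:=(\ker\Sigma)^\perp$ and Cameron--Martin space $\Sigma^{1/2}H$. A \emph{control} is a deterministic $f\in L^1_{\rm loc}([0,\infty);H_W)$. Let $W^n$ be the polygonal interpolation of $W$ at the times $k2^{-n}$. The two propositions of this section are tools for Section \ref{sec:erg}.

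\begin{prop}\label{prop:solution}
For $x\in D$, the processes $u(x;\dot W^n)$ converge in probability, locally uniformly in time, to a continuous adapted process $X^x$, which we call the \emph{solution} of \eqref{eq:main}. There is a version for which $t\mapsto\norm{X^x_t-X^y_t}$ is non-increasing for all $x,y\in D$. Both $X^x$ and $(X^x,X^y)$ are Feller Markov processes.

If $\Theta:H\to[0,\infty]$ is l.s.c.\ and $(\eta,z-x_0)\ge\Theta(z)-C_0$ for all $[z,\eta]\in A$, then
\begin{equation}\label{eq:energy}
\E\int_0^T\Theta(X^x_t)\,dt\le\tfrac12\norm{x-x_0}^2+(C_0+\sigma^2)T.
\end{equation}
\end{prop}

\begin{prop}[Support]\label{prop:support}
For every control $f$, every bounded $K\subset D$ and all $t,\eps>0$,
\[\inf_{x,y\in K}\P\big[\norm{X^x_t-u_t(x;f)}\le\eps,\ \norm{X^y_t-u_t(y;f)}\le\eps\big]>0 .\]
\end{prop}
\begin{proof}[Proofs] See Section \ref{pf:add}.\end{proof}

\begin{rem}
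In the examples of \cite{GT14}, $X^x$ is the limit solution defined there. For smooth finite-dimensional polygonal input $g$, the solution of \cite{GT14} satisfies the evolution variational inequality of the relaxed energy, so it equals $u(x;\dot g)$. It is continuous in $g$ by \cite[Section 6.2]{GT14}. Finally, both constructions are continuous under finite-rank approximation of $W$ (Lemma \ref{lem:compare} below). No proof in this paper uses this identification.
\end{rem}

\section{Ergodicity}\label{sec:erg}

Set $P_tF(x)=\E F(X^x_t)$ and $Q^T(x,\cdot)=\frac1T\int_0^TP_t(x,\cdot)\,dt$. Invariant measures are always Borel probability measures on $D$. By Proposition \ref{prop:solution},
\begin{equation}\label{eq:lip}
\abs{P_tF(x)-P_tF(y)}\le\Lip(F)\norm{x-y},\qquad F\in\Lip_b(D).
\end{equation}
The first theorem uses nothing but this inequality.

\begin{thm}[Existence without compactness]\label{thm:existence}
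Let $D$ be a nonempty closed convex subset of a separable Hilbert space. Let $\{P_t\}$ be any jointly measurable Markov transition function on $D$ satisfying \eqref{eq:lip}. Then exactly one of the following holds.
\begin{enumerate}[\upshape(i)]
\item There is an invariant measure, and $\lim_{R\to\infty}\inf_tP_t(x,B_R)=1$ for all $x\in D$.
\item $\lim_{T\to\infty}Q^T(x,B_R)=0$ for all $x\in D$ and $R>0$.
\end{enumerate}
\end{thm}
\begin{proof}See Section \ref{pf:existence}.\end{proof}

This fails in general Banach spaces. On $\{x\in C_0([0,\infty)):0\le x\le1=x(0)\}$, the right shift that fills in the value $1$ is isometric and has no invariant measure.

\begin{defi}\label{def:sync}
The inclusion \eqref{eq:main} is \emph{synchronizing} if it has an invariant measure $\mu$ and $\norm{X^x_t-X^y_t}\to0$ almost surely for all $x,y\in D$.
\end{defi}

In this case, for $F\in\Lip_b(D)$,
\[\Big|P_tF(x)-\int F\,d\mu\Big|\le\int\E\abs{F(X^x_t)-F(X^y_t)}\,\mu(dy)\to0.\]
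So $P_t^*\nu\to\mu$ weakly for every initial law $\nu$, and $\mu$ is unique and mixing. Birkhoff's theorem gives $\frac1T\int_0^TF(X^x_t)\,dt\to\int F\,d\mu$ almost surely for $\mu$-a.e.\ $x$, and synchronization extends this to every $x\in D$.

\begin{thm}[Non-degenerate noise]\label{thm:nondeg}
Let $A$ be maximal monotone and $\ker\Sigma=\{0\}$. Then either $Q^T(x,B_R)\to0$ for all $x$ and $R$, or \eqref{eq:main} is synchronizing and its invariant measure has support $D$.
\end{thm}
\begin{proof}See Section \ref{pf:sync}.\end{proof}

The second case occurs if $D$ is bounded. By \eqref{eq:energy} it also occurs if $A=\partial\phi$ and $\phi(x)\to\infty$ as $\norm x\to\infty$. Once irreducibility is known, uniqueness alone could also be deduced from \cite{KSS}.

\begin{thm}[Gradient flows with arbitrary noise]\label{thm:gradient}
Let $A=\partial\phi$ with $\phi$ proper, convex and l.s.c.
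\begin{enumerate}[\upshape(i)]
\item Any two ergodic invariant measures are translates of each other.
\item If $\mu$ is ergodic and $x,y\in\supp\mu$, then $\norm{X^x_t-X^y_t}\to0$ almost surely. In particular $\mu$ is mixing.
\item If $\phi-(h,\cdot)$ has exactly one minimizer for some $h\in H_W$, then there is at most one invariant measure.
\end{enumerate}
\end{thm}
\begin{proof}See Section \ref{pf:sync}.\end{proof}

For degenerate noise, laws started outside these supports need not converge. Baillon's example \cite{Baillon} shows this for $W=0$. The following criterion, modelled on the Lyapunov condition of \cite[Section 5]{GT14}, rules out such behaviour.

\begin{prop}\label{prop:criterion}
Suppose that for each $(x,y)$ in a dense subset of $D\times D$ and each $\eps>0$ there are a bounded Borel set $K\subset D\times D$ and a control $f$ such that
\begin{gather*}
\limsup_{T\to\infty}\frac1T\int_0^T\P[(X^x_t,X^y_t)\in K]\,dt\ge1-\eps,\\
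\lim_{t\to\infty}\sup_{(x',y')\in K}\norm{u_t(x';f)-u_t(y';f)}=0 .
\end{gather*}
Then \eqref{eq:main} is synchronizing.
\end{prop}
\begin{proof}See Section \ref{pf:sync}.\end{proof}

Rates require more structure. Let $\Lambda\subset\R^d$ be bounded and open. Let either $H=L^2(\Lambda)$ and $G=I$, or $H=H^{-1}(\Lambda)$ and $G=(-\Delta)^{-1}:H\to H^1_0(\Lambda)$. We write $\norm\cdot_r$ for the $L^r(\Lambda)$-norm and set
\[x\preceq y\ :\Longleftrightarrow\ Gx\le Gy\text{ a.e.},\qquad V(x):=\norm{Gx}_\infty\in[0,\infty].\]
In both cases the order is closed, $H$ is a lattice, $V$ is l.s.c., and the constant function $\one$ has $V(\one)<\infty$.

\begin{hypo}\label{hyp:E}
$D=H$, and $W$ is a Wiener process in a separable Banach space $\Bscr$ continuously embedded in $H$. Moreover:
\begin{enumerate}
\item[\textup{(E1)}] \emph{Comparison:} If $\eps\ge0$ and $x\preceq y+\eps\one$, then $J_\lambda x\preceq J_\lambda y+\eps\one$ for all $\lambda>0$.
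\item[\textup{(E2)}] \emph{Barrier:} There are $c,C>0$ such that for $V(x)<\infty$ and all polygonal paths $g$ in $\Bscr$,
\[\abs{Gu_t(x;\dot g)}\le(V(x)-ct)^++C\Big(1+\sup_{s\le t}\norm{g_s}_\Bscr\Big)G\one .\]
\item[\textup{(E3)}] \emph{A positive mode:} There is $h\in\Sigma^{1/2}H$ with $h\succeq\one$.
\end{enumerate}
\end{hypo}

\begin{thm}\label{thm:exp}
Under Hypothesis \ref{hyp:E} there are $C,\gamma,\theta>0$ such that
\begin{equation}\label{eq:exp}
\E\norm{G(X^x_t-X^y_t)}_2\le Ce^{-\gamma t}\big(e^{\theta V(x)}+e^{\theta V(y)}\big).
\end{equation}
If \eqref{eq:main} is also synchronizing, then $\abs{P_tF(x)-\int F\,d\mu}\le Ce^{-\gamma t}e^{\theta V(x)}$ for every $F$ with $\abs{F(x)-F(y)}\le\norm{G(x-y)}_2$.
\end{thm}
\begin{proof}See Section \ref{pf:exp}.\end{proof}

\section{Proofs}

\subsection{Deterministic case}\label{pf:det}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Choose $[z_i,a_i]\in A$, $1\le i\le N$, with $F\subset\operatorname{span}\{z_i-z_j\}$, and let $z_0$ be the barycentre of the $z_i$. There is $c>0$ such that $z_0+cv$ lies in the convex hull of the $z_i$ for all $v\in F\cap B_1$. For $[u,\eta]\in A$, monotonicity gives $(\eta,z_i-u)\le(a_i,z_i-u)\le C(1+\norm u)$. Let $P_F$ be the orthogonal projection onto $F$. Taking convex combinations, we get
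\[c\norm{P_F\eta}\le(\eta,u-z_0)+C(1+\norm u).\]

By (D1) we may assume that $x\in D(A)$ and that $f$ is a step function. Let $u=u(x;f+\dot g)$ and $\eta=f+\dot g-\dot u\in A(u)$. Divide $[0,T]$ into finitely many intervals on which every member of $\Gamma$ oscillates by at most $c/2$. On such an interval, with left endpoint $s$, the function $v_t=u_t-z_0-(g_t-g_s)$ satisfies
\[\tfrac12\tfrac d{dt}\norm v^2=(f-\eta,v)\le\norm f\norm v-\tfrac c2\norm{P_F\eta}+C(1+\norm v).\]
Gronwall's lemma, applied on one interval after another, bounds $\sup_t\norm{u_t}$ and $\int_0^T\norm{P_F\eta}\,dt$ uniformly in $x,f,g$. For the solution $\tilde u$ belonging to $\tilde g$, monotonicity gives
\[\norm{(u_t-g_t)-(\tilde u_t-\tilde g_t)}^2\le2\int_0^t(\eta-\tilde\eta,g-\tilde g)\,ds\le C\sup_{s\le T}\norm{g_s-\tilde g_s}.\]
Since $\Gamma$ is uniformly bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:parallel}]
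We work on one step of $f$ and absorb $f$ into $\phi$. Let $u,v$ be the two solutions, $\eta=-\dot u$ and $\zeta=-\dot v$. At almost every time,
\[0=(\eta-\zeta,u-v)=[\phi(v)-\phi(u)-(\eta,v-u)]+[\phi(u)-\phi(v)-(\zeta,u-v)].\]
Both brackets are nonnegative, so both vanish. Thus $\eta\in\partial\phi(v)$ and $\zeta\in\partial\phi(u)$. By (D3), $\eta$ and $\zeta$ are both the element of least norm of the convex set $\partial\phi(u)\cap\partial\phi(v)$. Hence $\dot u=\dot v$.
\end{proof}

\subsection{Stochastic evolution inclusions with additive noise}\label{pf:add}

Fix $n$ and write $t_k=k2^{-n}$ and $\Delta_k=W_{t_{k+1}}-W_{t_k}$. For $u=u(x;f+\dot W^n)$ with deterministic $f$ and for $s\in[t_k,t_{k+1})$, let $\bar u_s$ be the value of $u_s$ obtained when $\Delta_k$ is replaced by $0$. By (D1),
\begin{equation}\label{eq:bar}
\bar u_s\text{ is $\Fscr_{t_k}$-measurable},\qquad\norm{u_s-\bar u_s}\le\norm{\Delta_k}.
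\end{equation}
This will replace It\^o's formula.

\begin{lem}\label{lem:compare}
Let $\Pi$ be an orthogonal projection, $\sigma_\Pi^2=\E\norm{(I-\Pi)W_1}^2$, and let $f$ be deterministic.
\begin{enumerate}[\upshape(a)]
\item $Z=u(x;f+\dot W^n)-u(x;f+\Pi\dot W^n)$ satisfies $\E\norm{Z_t}^2\le4\sigma\sigma_\Pi t$. Moreover, $\P[\max_{t_k\le T}\norm{Z_{t_k}}>\eps]\le4\sigma\sigma_\Pi T/\eps^2$.
\item For $m\le n$ and $\zeta=\dot W^n-\dot W^m$, the process $Z=u(x;f+\zeta)-u(x;f+\Pi\zeta)$ satisfies $\E\norm{Z_t}^2\le20\sigma\sigma_\Pi t$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $s\in[t_k,t_{k+1})$. By \eqref{eq:bar}, $Z_s$ is within $2\norm{\Delta_k}$ of an $\Fscr_{t_k}$-measurable variable. Hence
\[\E\big[((I-\Pi)\dot W^n_s,Z_s)\,\big|\,\Fscr_{t_k}\big]\le2^{n+1}\E\big[\norm{(I-\Pi)\Delta_k}\norm{\Delta_k}\big]\le2\sigma\sigma_\Pi .\]
By (D1) this gives the first claim. It also shows that $\norm{Z_{t_k}}^2+4\sigma\sigma_\Pi(T-t_k)$, $t_k\le T$, is a nonnegative supermartingale, which gives the second.

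(b) By (D1), $\E\norm{Z_t}^2\le2\int_0^t\E((I-\Pi)(\dot W^n_s-\dot W^m_s),Z_s)\,ds$. Replacing $\Delta_k$ by $0$ changes $\zeta$ by at most $2\norm{\Delta_k}$ in $L^1$. So $Z_s$ is within $4\norm{\Delta_k}$ of a variable independent of $\Delta_k$, and the term with $\dot W^n_s$ is at most $4\sigma\sigma_\Pi$.

For the other term let $r\le s$ be the last multiple of $2^{-m}$. Let $\hat Z_s$ be obtained by switching off $\zeta$ after time $r$. It is $\Fscr_r$-measurable, hence independent of $\dot W^m_s$. In each of the two solutions, removing $\dot W^m$ after time $r$ costs at most $\sigma2^{-m/2}$ in $L^2(\Omega;H)$, by (D1). Then removing $\dot W^n$ costs at most $2\sigma2^{-m/2}$. This follows from (a) with the zero projection, applied to $W$ or $\Pi W$ conditionally on $\Fscr_r$. Thus $\norm{Z_s-\hat Z_s}_{L^2(\Omega;H)}\le6\sigma2^{-m/2}$. Since $(I-\Pi)\dot W^m_s$ has $L^2$-norm $2^{m/2}\sigma_\Pi$, the term with $\dot W^m_s$ is at most $6\sigma\sigma_\Pi$ in absolute value.
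\end{proof}

We apply the lemma with $\Pi$ the projection onto $F\oplus E^\perp$, where $F\subset E$ is finite-dimensional. Then $\sigma_\Pi$ can be made arbitrarily small. In the forcing, $\Pi$ may be replaced by $P_F$, so Lemma \ref{lem:path} applies.

\begin{proof}[Proof of Proposition \ref{prop:solution}]
The paths $W^n$ converge uniformly on $[0,T]$, so they are equicontinuous. By Lemma \ref{lem:path}, $u(x;\Pi\dot W^n)$ converges uniformly on $[0,T]$ almost surely. Its uniform distance from $u(x;\dot W^n)$ is at most $\max_k\norm{Z_{t_k}}+\max_k\norm{\Delta_k}$, with $Z$ as in Lemma \ref{lem:compare}(a). Hence $u(x;\dot W^n)$ is Cauchy in probability.

Monotonicity of the distance passes to the limit. We define the version on a countable dense set of initial points and extend it by continuity. For dyadic $s$ and large $n$ we have $u_{s+t}(x;\dot W^n)=u_t(u_s(x;\dot W^n);\dot W^n_{s+\cdot})$. This gives the Markov property at dyadic times, and path continuity and nonexpansiveness give it at all times.

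For \eqref{eq:energy} let $x\in D(A)$ and $u=u(x;\dot W^n)$. The chain rule gives
\[\int_0^T\Theta(u_s)\,ds\le\tfrac12\norm{x-x_0}^2+C_0T+\int_0^T(\dot W^n_s,u_s-x_0)\,ds.\]
By \eqref{eq:bar}, $\E(\dot W^n_s,u_s-x_0)=\E(\dot W^n_s,u_s-\bar u_s)\le\sigma^2$. Fatou's lemma allows us to let $n\to\infty$ and then to pass to $x\in D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:support}]
By (D1) we may assume that $f$ is a step function on a dyadic grid of some level $m_0$. Choose $F$ with $20\sigma\sigma_\Pi t\le\eps^2/8$ and write $\zeta^{n,m}=\dot W^n-\dot W^m$. Almost surely the paths $W^n-W^m$, $n\ge m$, are equicontinuous on $[0,t]$ and tend to $0$ as $m\to\infty$. By Lemma \ref{lem:path} we can fix $m\ge m_0$ such that, with probability at least $3/4$,
\[\sup_{n\ge m}\sup_{z\in K}\norm{u_t(z;f+\Pi\zeta^{n,m})-u_t(z;f)}\le\eps .\]
Let $x,y\in K$ and $n\ge m$. By Lemma \ref{lem:compare}(b), the event
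\[\big\{\norm{u_t(z;f+\zeta^{n,m})-u_t(z;f)}\le2\eps\text{ for }z=x,y\big\}\]
has probability at least $1/2$. It depends only on $\zeta^{n,m}$, which is independent of $\dot W^m$. Since $f$ takes values in $H_W$, the event $\{\norm{\dot W^m-f}_{L^1(0,t;H)}\le\eps\}$ has some probability $\kappa>0$. On the intersection of the two events, $\norm{u_t(z;\dot W^n)-u_t(z;f)}\le3\eps$ for $z=x,y$. Letting $n\to\infty$ gives the claim, with $3\eps$ in place of $\eps$ and lower bound $\kappa/2$.
\end{proof}

\subsection{Existence of invariant measures (Theorem \ref{thm:existence})}\label{pf:existence}

Let $\mu$ be invariant and $F_R=1\wedge(\operatorname{dist}(\cdot,B_R)/R)$. By \eqref{eq:lip},
\[P_t(x,D\setminus B_{2R})\le P_tF_R(x)\le\int\Big(F_R(y)+1\wedge\frac{\norm{x-y}}R\Big)\mu(dy).\]
The right-hand side tends to $0$ as $R\to\infty$. So (i) holds and (ii) fails. It remains to construct an invariant measure when $Q^{T_n}(x,B_R)\ge c>0$ for some $x$, $R$ and $T_n\to\infty$.

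\emph{Step 1: A compactification.} Let $\hat D=(D\times[0,\infty))\cup\{\infty\}$. For $y\in H$ put
\[d_y(w,s)=\big(\norm{y-w}^2+s^2\big)^{1/2},\qquad d_y(\infty)=\infty .\]
Give $\hat D$ the coarsest topology making all $d_y:\hat D\to[0,\infty]$ continuous. These functions separate points and are $1$-Lipschitz in $y$, so $\hat D$ is metrizable. It is also compact. Indeed, a sequence $(w_n,s_n)$ has either a subsequence along which $d_0\to\infty$, or one along which $w_n\rightharpoonup w\in D$ and $\norm{w_n-w}^2+s_n^2\to s^2$. The latter converges to $(w,s)$. The coordinates $w,s$ are Borel functions on $\hat D\setminus\{\infty\}$. We identify $x\in D$ with $(x,0)$.

Along a subsequence, $\nu_n:=Q^{T_n}(x,\cdot)$ converges weakly on $\hat D$ to some $\nu$, and $\nu(d_0\le R)\ge c$. Let $\mu$ be the law of $w$ under $\nu(\,\cdot\mid d_0<\infty)$. We fix $t>0$ and show that $P_t^*\mu=\mu$.

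\emph{Step 2: A limiting coupling.} Let $(y_j)$ be dense in $D$. By \eqref{eq:lip} and Kantorovich duality, $P_t(z,\cdot)$ and $P_t(y_j,\cdot)$ can be coupled at mean distance at most $\norm{z-y_j}$, measurably in $z$ \cite[Theorem 5.10, Corollary 5.22]{Villani}. Gluing these couplings gives random variables $\xi_n$, $\xi_n'$ and $Y_n^j$ with the following properties. The law of $\xi_n$ is $\nu_n$. Given $\xi_n$, the law of $\xi_n'$ is $P_t(\xi_n,\cdot)$ and the law of $Y^j_n$ is $P_t(y_j,\cdot)$. Finally,
\[\E\big[\norm{\xi_n'-Y^j_n}\,\big|\,\xi_n\big]\le\norm{\xi_n-y_j}.\]

The joint laws are tight on $\hat D\times\hat D\times D^\N$. Let $(\zeta,\zeta',(Y^j))$ be a limit in law. Since $P_t^*\nu_n-\nu_n$ has total variation at most $2t/T_n$, both $\zeta$ and $\zeta'$ have law $\nu$. Each $Y^j$ has law $P_t(y_j,\cdot)$ and is independent of $\zeta$. For $M>0$ and continuous $\chi\ge0$ vanishing near $\infty$, we obtain in the limit
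\[\E[\chi(\zeta)(d_{Y^j}(\zeta')\wedge M)]\le\E[\chi(\zeta)d_{y_j}(\zeta)].\]
Hence
\begin{equation}\label{eq:type}
\E[d_{Y^j}(\zeta')\mid\zeta]\le d_{y_j}(\zeta)\quad\text{a.s.\ on }\{\zeta\ne\infty\},\text{ for all }j.
\end{equation}
In particular $\zeta\ne\infty$ implies $\zeta'\neq\infty$. The two events have equal probability, so they coincide almost surely. From now on we condition on this event. Then $\zeta=(w,s)$ and $\zeta'=(w',s')$ still have the same law, and conditional laws given $\zeta$ are unchanged.

\emph{Step 3: Invariance.} For $\eps>0$ let $J$ be the first index with $\norm{y_J-w}\le\eps$, and put $Y_\eps=Y^J$. Since $J$ is a function of $\zeta$, the law of $Y_\eps$ given $\zeta$ is $P_t(y_J,\cdot)$, and \eqref{eq:type} yields
\begin{equation}\label{eq:key}
\E\Big[\big(\norm{Y_\eps-w'}^2+s'^2\big)^{1/2}\,\Big|\,\zeta\Big]\le s+\eps .
\end{equation}
It follows that $\E[s'\mid\zeta]\le s$. The variable $e^{-s'}-e^{-s}+e^{-s}(s'-s)$ is nonnegative and vanishes only if $s'=s$. Its expectation is at most $0$, because $s$ and $s'$ have the same law. Therefore $s'=s$ almost surely.

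Now \eqref{eq:key} gives $\E[(\norm{Y_\eps-w'}^2+s^2)^{1/2}-s]\le\eps$. So $Y_\eps\to w'$ in norm, in probability. For $F\in\Lip_b(D)$ we conclude that
\[\int F\,d\mu=\E F(w')=\lim_{\eps\to0}\E F(Y_\eps)=\lim_{\eps\to0}\E P_tF(y_J)=\E P_tF(w)=\int P_tF\,d\mu.\]
This proves the theorem.\qed

\subsection{Uniqueness and synchronization}\label{pf:sync}

Call a pair $(x,y)\in D\times D$ \emph{rigid} if
\[\norm{u_t(x;f)-u_t(y;f)}=\norm{x-y}\quad\text{for all $t\ge0$ and all controls }f.\]
The set $\Rscr$ of rigid pairs is closed and symmetric, and every controlled flow maps it into itself. Put $\rho(x,y)=\lim_{t\to\infty}\norm{X^x_t-X^y_t}$.

\begin{lem}\label{lem:rigid}
Any two invariant measures $\mu_1,\mu_2$ have a coupling $\pi$ that is invariant for the two-point motion $(X^x,X^y)$, satisfies $\pi(\Rscr)=1$, and has the following property. If $\pi$ is concentrated on the diagonal, then $\mu_1=\mu_2$ and $\rho(x,y)=0$ almost surely for all $x,y\in\supp\mu_1$.
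\end{lem}
\begin{proof}
Start the two-point motion from $\mu_1\otimes\mu_2$. Its time-averaged laws have fixed marginals, so they are tight. Let $\pi$ be a limit point. It is invariant by the Feller property, and
\[\int1\wedge\norm{x-y}\,d\pi=\iint\E[1\wedge\rho(x,y)]\,\mu_1(dx)\,\mu_2(dy).\]
The integrand on the right is continuous, which proves the last assertion.

Under $\pi$, the variable $\norm{X^x_t-X^y_t}$ is at most $\norm{x-y}$ and has the same law. So the two are equal. By continuity of $(x,y)\mapsto\E\norm{X^x_t-X^y_t}$, they are equal almost surely for every $(x,y)\in\supp\pi$. By Proposition \ref{prop:support}, every such pair is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
By Theorem \ref{thm:existence} we may assume that there is an invariant measure $\mu$. Since $H_W=H$, every forcing is a control. For $x,v\in D$ and $h=v-x$, the function $t\mapsto u_{\eps t}(x;h/\eps)$ solves $\dot u+\eps A(u)\ni h$. By (D4) and convexity of $D$,
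\begin{equation}\label{eq:impulse}
u_{\eps t}(x;h/\eps)\to x+th\quad\text{as }\eps\downarrow0,\qquad0\le t\le1.
\end{equation}
By the Feller property, solutions started in $\supp\mu$ stay there. By Proposition \ref{prop:support}, so do controlled solutions. Hence \eqref{eq:impulse} gives $\supp\mu=D$. It now suffices to show that the coupling $\pi$ of $\mu$ with itself from Lemma \ref{lem:rigid} is concentrated on the diagonal.

Let $(x,y)\in\Rscr$ with $z:=y-x\ne0$, and put $z_t=S(t)y-S(t)x$. Then $\norm{z_t}=\norm z$.

\emph{Step 1: The semigroup is affine on a line.} Let $v\in D$ and $h=v-x$. By (D4), $u_{\eps t}(y;h/\eps)$ converges to the solution $y_t$ of $\dot u+\partial I_D(u)\ni h$ started at $y$. By \eqref{eq:impulse}, the pair $(x+th,y_t)$ is rigid and at distance $\norm z$ for $t\le1$. Lemma \ref{lem:parallel}, applied to $I_D$, gives $y_1=v+z$. Thus
\[v+z\in D\quad\text{and}\quad(v,v+z)\in\Rscr\qquad\text{for all }v\in D.\]
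By symmetry the same holds for $-z$, so $D$ contains the line $x+\R z$. A nonexpansive map in a Hilbert space that preserves the distance of two points is affine on the segment joining them. This applies to $S(t)$ on all the overlapping segments $[x+sz,x+(s+1)z]$. Hence
\[S(t)(x+sz)=S(t)x+sz_t\qquad\text{for all }s\in\R.\]

\emph{Step 2: A free coordinate.} For $v\in D$ and a control $f$, let $w_t=u_t(v;f)-S(t)x$. Comparing $u(v;f)$ with $S(\cdot)(x+sz)$ in (D1) gives
\[\norm{w_t-sz_t}^2\le\norm{w_0-sz}^2+2\int_0^t(f_r,w_r-sz_r)\,dr\qquad\text{for all }s\in\R.\]
The terms in $s^2$ cancel, so the terms linear in $s$ must agree:
\begin{equation}\label{eq:free}
(u_t(v;f)-S(t)x,z_t)=(v-x,z)+\int_0^t(f_r,z_r)\,dr.
\end{equation}
Subtracting the cases $v=y$ and $v=x$ gives $(u_t(y;f)-u_t(x;f),z_t)=\norm z^2$. Both factors have norm $\norm z$, so $u_t(y;f)-u_t(x;f)=z_t$. We take $f=\dot W^n$ here and in \eqref{eq:free}, and let $n\to\infty$. Almost surely,
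\begin{equation}\label{eq:gauss}
X^y_t-X^x_t=z_t,\qquad(X^x_t-S(t)x,z_t)=\int_0^t(z_r,dW_r).
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{eq:gauss}, $(X^x_t,z_t)$ is Gaussian with variance $a_t=\int_0^t(\Sigma z_r,z_r)\,dr>0$. Therefore $P_t(x,B_R)\le R\norm z\,a_t^{-1/2}$. By Theorem \ref{thm:existence}(i), $a_t$ is bounded. This holds for every rigid pair off the diagonal.

On the other hand, under $\pi$ the process $z_t=X^y_t-X^x_t$ is stationary. By Birkhoff's theorem, $\frac1t\int_0^t1\wedge(\Sigma z_r,z_r)\,dr$ converges almost surely to a conditional expectation of $1\wedge(\Sigma z_0,z_0)$. Since $\ker\Sigma=\{0\}$, this limit is positive almost surely on $\{z_0\ne0\}$. So $a_t\to\infty$ there, and hence $\pi(z_0\ne0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Let $(x,y)\in\Rscr$. By Lemma \ref{lem:parallel}, $u_t(y;f)-u_t(x;f)=y-x$ for all step controls $f$. In the situation of (iii), both $u_t(x;h)$ and $u_t(y;h)$ converge weakly to the minimizer, by (D3). So $\Rscr$ is the diagonal, and Lemma \ref{lem:rigid} proves (iii).

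In general, $\dot W^n$ is almost surely a step control. Thus $X^y_t-X^x_t=y-x$ for rigid pairs. Let $\mu_1,\mu_2$ be ergodic and let $\pi$ be as in Lemma \ref{lem:rigid}. Conditioning $\pi$ on an event $\{y-x\in M\}$ of positive probability gives another invariant measure. Its marginals are invariant and absolutely continuous with respect to $\mu_1$ and $\mu_2$. By ergodicity they equal $\mu_1$ and $\mu_2$.

So under $\pi$ the difference $z=y-x$ is independent of $x$, and it is also independent of $y$. Computing the law of $y=x+z$ given $z$ in two ways, we find $\mu_2=\mu_1(\cdot-z)$ for almost every $z$. This proves (i). A probability measure on $H$ is not invariant under a nonzero translation. So for $\mu_1=\mu_2$ we get $z=0$, and (ii) follows from Lemma \ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
An invariant measure exists by Theorem \ref{thm:existence}. Fix $(x,y)$, $\eps$, $K$ and $f$ as in the assumption, and let $\delta>0$. By the assumption and Proposition \ref{prop:support}, there are $t_0,\kappa>0$ such that $\P[\norm{X^{x'}_{t_0}-X^{y'}_{t_0}}\le\delta]\ge\kappa$ for all $(x',y')\in K$. The function $p_t=\P[\norm{X^x_t-X^y_t}>\delta]$ decreases to a limit $p_\infty$. By the Markov property,
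\[p_t-p_{t+t_0}\ge\kappa\big(p_t-\P[(X^x_t,X^y_t)\notin K]\big).\]
Averaging in time gives $p_\infty\le\eps$. As $\eps$ and $\delta$ are arbitrary, $\rho(x,y)=0$ almost surely. By nonexpansiveness this extends to all pairs.
\end{proof}

\subsection{Exponential convergence (Theorem \ref{thm:exp})}\label{pf:exp}

We use an order coupling in place of a minorization, an idea of Butkovsky and Scheutzow \cite{BS} in the SPDE setting. We insert it into the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.

\emph{Step 1: A Lyapunov function.} This step uses neither (E1) nor (E3). Put $N_t=1+\sup_{s\le t}\norm{W_s}_\Bscr$. By (E2),
\begin{equation}\label{eq:barrier}
\abs{GX^x_t}\le(V(x)-ct)^++CN_t\,G\one .
\end{equation}
Let $b=\E\exp(CV(\one)N_1)$, which is finite by Fernique's theorem. Choose $T\ge1$ with $be^{-c\sqrt T}\le\frac12$, and put $\theta=T^{-1/2}$ and $L=e^{\theta V}$. By Brownian scaling, $\E\exp(\theta CV(\one)N_T)\le b$. Hence $P_TL\le\frac12L+b$, and $P_tL\le bL$ for $t\le T$. It follows that
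\begin{equation}\label{eq:lyap}
P_{kT}L\le\tfrac12L+2b\quad(k\ge1),\qquad\sup_tP_tL\le C'L .
\end{equation}

\emph{Step 2: An order coupling.} Fix $\tau=kT$ with $c(\tau-1)\ge\theta^{-1}\log(16b)$. We claim that there is $\alpha>0$ with the following property. If $L(x)+L(y)\le16b$, then $P_\tau(x,\cdot)$ and $P_\tau(y,\cdot)$ have a coupling $(X,Y)$ with $\P[X\preceq Y]\ge\alpha$.

Up to time $\tau-1$ we use the same noise. By \eqref{eq:barrier} there is $\eps>0$, independent of $x$ and $y$, such that $X^x_{\tau-1}\preceq X^y_{\tau-1}+\eps\one$ with probability at least $\frac12$. Next, for step functions $f$,
\begin{equation}\label{eq:overtake}
x'\preceq y'+\eps\one\quad\Longrightarrow\quad u_t(x';f)\preceq u_t(y';f+\eps h)+\eps(1-t)\one,\quad t\le1.
\end{equation}
Indeed, by (E1) and $h\succeq\one$, each implicit Euler step of length $\lambda$ lowers the coefficient of $\one$ by $\eps\lambda$, and (D2) applies.

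By the Cameron--Martin theorem, the laws of $(W_t)_{t\le1}$ and $(W_t+\eps th)_{t\le1}$ are equivalent. So the convergence in Proposition \ref{prop:solution} also holds for the shifted noise. Moreover, two copies $W',W''$ of $W$ can be coupled so that $W''_t=W'_t+\eps th$ for all $t\le1$, with some probability $2\alpha>0$. On $[\tau-1,\tau]$ we drive the two solutions by such a pair, independent of the past. The claim now follows from \eqref{eq:overtake}.

\emph{Step 3: Contraction.} Let $\beta=\alpha/(4b)$ and $\mathsf d(x,y)=2+\beta(L(x)+L(y))$. Let $F$ be an increasing Borel function on $\{V<\infty\}$ with $\abs{F(x)-F(y)}\le\mathsf d(x,y)$. By (E1), $P_tF$ is increasing. If $L(x)+L(y)\ge16b$, then \eqref{eq:lyap} gives
\[P_\tau F(x)-P_\tau F(y)\le2+\tfrac34\beta(L(x)+L(y))\le\frac{2+3\alpha}{2+4\alpha}\,\mathsf d(x,y).\]
Otherwise Step 2 gives
\[P_\tau F(x)-P_\tau F(y)\le\E[\one_{\{X\not\preceq Y\}}\mathsf d(X,Y)]\le2-\alpha+\tfrac\beta2(L(x)+L(y))\le(1-\tfrac\alpha2)\,\mathsf d(x,y).\]
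We iterate, starting from multiples of $P_s\ell$, $s<\tau$, where $\ell(x)=\int_\Lambda Gx$. This yields $\abs{P_t\ell(x)-P_t\ell(y)}\le Ce^{-2\gamma t}(L(x)+L(y))$ for some $\gamma>0$.

Let $\overline x$ and $\underline x$ be the supremum and infimum of $x$ and $y$ for $\preceq$. Both have $V\le V(x)\vee V(y)$. Since the flow preserves the order,
\[\E\norm{G(X^x_t-X^y_t)}_1\le P_t\ell(\overline x)-P_t\ell(\underline x)\le Ce^{-2\gamma t}(L(x)+L(y)).\]
Now \eqref{eq:exp} follows from $\norm\cdot_2^2\le\norm\cdot_1\norm\cdot_\infty$ and \eqref{eq:lyap}. In the synchronizing case, $\int L\,d\mu\le\liminf_tP_tL(0)<\infty$, so we may integrate \eqref{eq:exp} against $\mu(dy)$.\qed

\section{Examples}\label{sec:ex}

Throughout this section $\Lambda\subset\R^d$ is an arbitrary bounded open set, with points $\xi$.

\subsection{Stochastic generalized fast-diffusion equation}

Let $H=H^{-1}(\Lambda)$ and $G=(-\Delta)^{-1}$. The inner product is $(x,y)=\langle x,Gy\rangle$, where $\langle\cdot,\cdot\rangle$ is the duality with $H^1_0(\Lambda)$. Let $\Psi:\R\to[0,\infty)$ be convex, with $\Psi(0)=0$ and $\Psi(r)\to\infty$ as $\abs r\to\infty$. Put $\Phi=\partial\Psi$. Examples are:
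\begin{enumerate}
\item fast diffusion, $\Psi(r)=\abs r^{1+m}/(1+m)$ with $0\le m<1$;
\item plasma diffusion, $\Phi(r)=\log(1+\abs r)\Sgn(r)$;
\item the two-sided Bak--Tang--Wiesenfeld and Zhang models, $\Psi(r)=(\abs r-1)^+$ and $\Psi(r)=\frac12(r^2-1)^+$;
\item the two-phase Stefan problem, $\Psi(r)=\frac12\operatorname{dist}(r,[0,1])^2$.
\end{enumerate}
Let $\phi$ be the l.s.c.\ envelope in $H$ of $u\mapsto\int_\Lambda\Psi(u)$, $u\in L^2(\Lambda)$. We understand \eqref{eq:FD} as \eqref{eq:main} with $A=\partial\phi$. Here $D=H$.

\begin{thm}\label{thm:FD}
Let $d\ge1$ and let $W$ be a Wiener process in $\Bscr=C(\overline\Lambda)$.
\begin{enumerate}[\upshape(i)]
\item Equation \eqref{eq:FD} has an invariant measure.
\item It is synchronizing if $\Phi^{-1}(0)=\{0\}$, or if $\E\abs{GW_1(\xi)}^2>0$ for a.e.\ $\xi\in\Lambda$.
\item If $\Lambda$ is connected with $C^2$-boundary and $\Sigma^{1/2}H$ contains a nonzero function $h\ge0$, then \eqref{eq:FD} is synchronizing and the exponential bounds of Theorem \ref{thm:exp} hold.
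\end{enumerate}
\end{thm}

For $\Phi=\Sgn$ and $d\ge2$ the energy does not control the norm of $H$. The proof combines it with a pointwise bound on $GX_t$. Together they give boundedness in $H$, which is all that Theorem \ref{thm:existence} requires.

\begin{proof}
The envelope $\phi$ is a biconjugate, so
\begin{equation}\label{eq:dual}
\phi(x)=\sup_{v\in H^1_0(\Lambda)}\Big(\langle x,v\rangle-\int_\Lambda\Psi^*(v)\Big),
\end{equation}
and $\eta\in\partial\phi(x)$ if and only if $v=G\eta$ attains the supremum. Thus, for $x'=J_\lambda x$ and $v_x=(Gx-Gx')/\lambda$,
\begin{equation}\label{eq:VI}
\langle x',w\rangle\le\int_\Lambda\big(\Psi^*(v_x+w)-\Psi^*(v_x)\big),\qquad w\in H^1_0(\Lambda).
\end{equation}
We have $\Psi^*\ge0=\Psi^*(0)$. Since $\Psi$ is coercive, there are $c,M>0$ such that $\Psi^*$ is $M$-Lipschitz on $[-c,c]$.

\emph{Step 1: (E1).} Let $x\preceq y+\eps\one$, $y'=J_\lambda y$ and $w=\lambda^{-1}(Gx'-Gy'-\eps G\one)^+$. On $\{w>0\}$ we have $v_x+w\le v_y$. By convexity, $\Psi^*(v_x+w)+\Psi^*(v_y-w)\le\Psi^*(v_x)+\Psi^*(v_y)$. Adding \eqref{eq:VI} for $(x,w)$ and for $(y,-w)$ gives $\langle x'-y',w\rangle\le0$. Hence $\lambda\norm{\nabla w}_2^2=\langle x'-y'-\eps\one,w\rangle\le0$, and $w=0$.

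\emph{Step 2: (E2).} Let $k\in L^\infty(\Lambda)$ with $k\ge M$, and let $a\ge0$ be a constant. We claim that
\begin{equation}\label{eq:step}
Gx\le Gk+a\quad\Longrightarrow\quad Gx'\le Gk+(a-c\lambda)^+ .
\end{equation}
Let $w=\lambda^{-1}(Gx'-Gk-(a-c\lambda)^+)^+\in H^1_0(\Lambda)$. On $\{w>0\}$ we have $v_x+w\le c$, and the slope of $\Psi^*$ to the left of $c$ is at most $M$. So \eqref{eq:VI} gives $\langle x',w\rangle\le M\int w$. Hence $\lambda\norm{\nabla w}_2^2=\langle x'-k,w\rangle\le0$, which proves \eqref{eq:step}.

Given a polygonal path $g$, put $k_0=M+\sup_{s\le t}\norm{g_s}_\infty$. By \eqref{eq:step}, the bound
\[Gu_s\le G(k_0\one+g_s)+(V(x)-cs)^+,\qquad s\le t,\]
is propagated by the implicit Euler scheme with forcing $\dot g$. By (D2) it holds for $u=u(x;\dot g)$. The same argument for $\Psi(-\,\cdot)$ gives the lower bound. This proves (E2).

\emph{Step 3: Existence.} Let $K_R=\{V\le R,\ \phi\le R\}$. Taking $v=cGx/R$ in \eqref{eq:dual} gives $\frac cR\norm x^2\le R+Mc\abs\Lambda$ on $K_R$. So $K_R$ is bounded in $H$. By \eqref{eq:lyap} and by \eqref{eq:energy} with $\Theta=\phi$,
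\begin{equation}\label{eq:KR}
\lim_{R\to\infty}\liminf_{T\to\infty}Q^T(x,K_R)=1\qquad\text{if }V(x)<\infty.
\end{equation}
Theorem \ref{thm:existence} now gives (i).

\emph{Step 4: Choice of a control.} Under either assumption in (ii) there are $h\in H_W\cap C(\overline\Lambda)$, with $\norm h_\infty$ arbitrarily small, such that $\Psi^*$ is differentiable at $Gh(\xi)$ for a.e.\ $\xi$. If $\Phi^{-1}(0)=\{0\}$, take $h=0$. Otherwise, by Fubini's theorem, almost every sample $h_0$ of $W_1$ satisfies $Gh_0\ne0$ a.e. The function $\Psi^*$ has countably many points $r$ of non-differentiability in $(-c,c)$. For each of them, $\{\eps Gh_0=r\}$ is a null set for all but countably many $\eps>0$. So $h=\eps h_0$ works for suitable small $\eps$.

We take $h$ so small that $\norm{Gh}_\infty\le c/2$ and $C_1\norm h_\infty\le c/2$, where $C_1=CV(\one)$ and $C$ is the constant in (E2). Put $T_0=2C_1/c$. By (E2) with $g_t=th$,
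\[V(u_t(x;h))\le(V(x)-ct)^++cT_0,\qquad t\le T_0.\]
Iterating this gives $\sup_tV(u_t(x;h))\le V(x)+2cT_0$.

\emph{Step 5: Synchronization.} Let $x_*=(\Psi^*)'(Gh)\in L^\infty(\Lambda)$ and $\phi_h=\phi-(h,\cdot)$. For $x=x_*$ the supremum in \eqref{eq:dual} is attained at $Gh$. Hence, for $u\in H$ and $w\in H^1_0(\Lambda)$,
\[\phi_h(u)-\phi_h(x_*)\ge\langle u-x_*,w\rangle-\int_\Lambda\big(\Psi^*(Gh+w)-\Psi^*(Gh)-x_*w\big).\]
Take $u=u_t(x;h)$ with $x\in K_R$, and $w=\delta G(u-x_*)$. By Step 4, $\abs w\le C_R\delta$. By (D3) the left-hand side is at most $C_R/t$. Therefore
\[\sup_{x\in K_R}\norm{u_t(x;h)-x_*}^2\le\frac{C_R}{\delta t}+\frac1\delta\int_\Lambda\sup_{\abs r\le C_R\delta}\big(\Psi^*(Gh+r)-\Psi^*(Gh)-x_*r\big).\]
The last term tends to $0$ as $\delta\to0$, by dominated convergence. So $u_t(\cdot;h)\to x_*$ uniformly on $K_R$. In view of \eqref{eq:KR}, Proposition \ref{prop:criterion} applies with $K=K_R\times K_R$. This proves (ii).

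In the situation of (iii), Hopf's lemma gives $Gh\ge\delta G\one$ for some $\delta>0$. This yields (E3) and the variance condition in (ii). So Theorem \ref{thm:exp} applies.
\end{proof}

\subsection{The stochastic singular $\Phi$-Laplacian equation}

Let $H=L^2(\Lambda)$ and $G=I$. Let $\Psi:\R^d\to[0,\infty)$ be convex and vanish exactly at $0$, and put $\Phi=\partial\Psi$. Examples are $\Psi(\zeta)=\abs\zeta^p/p$ with $p\ge1$ and $\Psi(\zeta)=\sqrt{1+\abs\zeta^2}-1$. Let $\phi$ be the l.s.c.\ envelope in $H$ of $u\mapsto\int_\Lambda\Psi(\nabla u)$, defined on the space $\Lip_c(\Lambda)$ of compactly supported Lipschitz functions. We understand \eqref{eq:PL} as \eqref{eq:main} with $A=\partial\phi$. Again $D=H$.

\begin{thm}\label{thm:PL}
Let $q=2\vee\frac{4d}{d+2}$.
\begin{enumerate}[\upshape(i)]
\item If $W$ is any Wiener process in $L^q(\Lambda)$, then \eqref{eq:PL} is synchronizing.
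\item Let $d\ge3$, $0\in\Lambda$ and $\Psi(\zeta)=\abs\zeta$. Let $W_t(\xi)=\beta_t\abs\xi^{-(d+2)/4}$, where $\beta$ is a real Brownian motion. Then $W$ is a Wiener process in $L^r(\Lambda)$ for all $r\in[2,q)$, and \eqref{eq:PL} has no invariant measure.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: Deterministic estimates.} Put $d'=d/(d-1)\in(1,\infty]$. By convexity, for each $\delta>0$ there is $c_\delta>0$ with $\Psi(\zeta)\ge c_\delta(\abs\zeta-\delta)$. Sobolev's inequality gives
\begin{equation}\label{eq:sob}
\norm u_{d'}\le C\big(\delta+c_\delta^{-1}\phi(u)\big).
\end{equation}
Let $\chi\in C^1(\R)$ with $\chi(0)=0$ and $0\le\chi'\le1$. Then
\begin{gather*}
\phi(u-\chi(u-v))+\phi(v+\chi(u-v))\le\phi(u)+\phi(v),\\
\phi(u-\chi(u))+c\norm{\chi(u)}_{d'}\le\phi(u)+C\int_\Lambda\chi'(u).
\end{gather*}
It suffices to check these for the integral functional on $\Lip_c(\Lambda)$, since they pass to the envelope. The first is convexity of $\Psi$. The second follows from $\Psi(\zeta)-\Psi((1-\chi')\zeta)\ge\chi'\Psi(\zeta)\ge c_1\chi'(\abs\zeta-1)$ and Sobolev's inequality.

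The first inequality gives $(\eta-\tilde\eta,\chi(u-\tilde u))\ge0$ for $[u,\eta],[\tilde u,\tilde\eta]\in A$. Hence $\int j(J_\lambda x-J_\lambda y)\le\int j(x-y)$ for all convex $j\ge0$ with $j(0)=0$. That is, $A$ is completely accretive in the sense of B\'enilan and Crandall \cite{BC}. This proves (E1). By (D2) it also shows that, for step forcings, the first estimate in (D1) holds in every $L^r$, $1\le r\le\infty$. The second inequality gives
\begin{equation}\label{eq:diss}
(\eta,\chi(u))\ge c\norm{\chi(u)}_{d'}-C\int_\Lambda\chi'(u),\qquad[u,\eta]\in A.
\end{equation}
By homogeneity, \eqref{eq:diss} holds whenever $\chi'$ is nonnegative and bounded.

\emph{Step 2: Existence.} For $d\le2$, an invariant measure exists by \eqref{eq:sob}, \eqref{eq:energy} and Theorem \ref{thm:existence}. Let $d\ge3$ and $a=1-2/d$, so that
\[(1+a)d'=2,\qquad\tfrac2q+\tfrac a2=1.\]
As in \cite{GT16}, we estimate a higher Lebesgue norm. Let $\chi_N(0)=0$ and $\chi_N'(r)=(\abs r\wedge N)^a$, and let $u=u(0;\dot W^n)$. In the notation of \eqref{eq:bar}, Step 1 gives $\norm{u_s-\bar u_s}_q\le\norm{\Delta_k}_q$. By H\"older's inequality and independence,
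\begin{align*}
\E(\dot W^n_s,\chi_N(u_s))&=\E(\dot W^n_s,\chi_N(u_s)-\chi_N(\bar u_s))\\
&\le2^n\E\big[\norm{\Delta_k}_q^2(\norm{\bar u_s}_2+\norm{\Delta_k}_2)^a\big]\le C(1+\E\norm{u_s}_2^a).
\end{align*}
Apply the chain rule to the nonnegative functional $u\mapsto\int_\Lambda\int_0^u\chi_N$, use \eqref{eq:diss}, and let $N\to\infty$. This gives
\[\E\int_0^T\norm{u_s}_2^{1+a}\,ds\le C\int_0^T(1+\E\norm{u_s}_2^a)\,ds,\]
with $C$ independent of $n$ and $T$. By Young's inequality and Fatou's lemma, $\E\int_0^T\norm{X^0_s}_2^{1+a}\,ds\le CT$. Theorem \ref{thm:existence} yields an invariant measure.

\emph{Step 3: Synchronization.} Let $x-y\in L^\infty(\Lambda)$. Such pairs are dense. By Step 1, $\norm{X^x_t-X^y_t}_\infty\le\norm{x-y}_\infty$. So by Theorem \ref{thm:existence}(i), for large $R$ the set
\[K=\{(x',y')\in B_R\times B_R:\ \norm{x'-y'}_\infty\le R\}\]
satisfies the first condition of Proposition \ref{prop:criterion}. By (D3) and \eqref{eq:sob}, $\norm{S(t)x'}_1\to0$ uniformly on $B_R$. On $K$ we have $\norm{S(t)x'-S(t)y'}_2^2\le R\norm{S(t)x'-S(t)y'}_1$. Hence the second condition holds with $f=0$. This proves (i).

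\emph{Step 4: Proof of (ii).} For $\psi\in C_c^\infty(\Lambda)$ we have $\phi(u\pm\psi)\le\phi(u)+\norm{\nabla\psi}_1$. So $\abs{(\eta,\psi)}\le\norm{\nabla\psi}_1$ for all $[u,\eta]\in A$, and therefore
\begin{equation}\label{eq:speed}
\abs{(X^x_t-x-W_t,\psi)}\le t\norm{\nabla\psi}_1 .
\end{equation}
Fix a nonzero $0\le\psi\in C_c^\infty(\R^d)$. For small $r>0$ put $\psi_r=r^{-d/2}\psi(\cdot/r)$ and $t_r=r^{1-d/2}$. By scaling, $t_r\norm{\nabla\psi_r}_1=\norm{\nabla\psi}_1$, and $(W_{t_r},\psi_r)$ is Gaussian with a positive variance that does not depend on $r$.

Suppose that $X$ is a stationary solution. Since $\psi_r\rightharpoonup0$ in $H$ as $r\to0$, both $(X_0,\psi_r)$ and $(X_{t_r},\psi_r)$ tend to $0$ in probability. By \eqref{eq:speed}, a non-degenerate Gaussian variable is then bounded by $\norm{\nabla\psi}_1$, which is absurd.
\end{proof}

We finish with rates for the $p$-Laplacian. We write $\mathcal W_m$ for the Wasserstein distance of order $m$ over $L^2(\Lambda)$.

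\begin{thm}\label{thm:rates}
Let $\Psi(\zeta)=\abs\zeta^p/p$.
\begin{enumerate}[\upshape(i)]
\item Let $p\ge1$ and $d\ge2$. Let $W$ be a Wiener process in $\Bscr=C^2(\overline\Lambda)$ whose Cameron--Martin space contains a function $h\ge1$. Then there are $C,\gamma,\theta>0$ such that
\[\mathcal W_1(P_t(x,\cdot),\mu)\le Ce^{\theta\norm x_\infty}e^{-\gamma t},\qquad x\in L^\infty(\Lambda).\]
\item Let $1<p<2$ and $p\ge\frac{2d}{d+2}$. Let $W$ be any Wiener process in $L^2(\Lambda)$. Then \eqref{eq:PL} is synchronizing, and there is $\gamma>0$ such that
\[\mathcal W_m(P_t(x,\cdot),\mu)\le C(x,m)e^{-\gamma t/m},\qquad x\in L^2(\Lambda),\ m\ge1 .\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Theorems \ref{thm:exp} and \ref{thm:PL}, only (E2) remains to be checked. Let $0\le b\in C^2(\overline\Lambda)$ with $\inf\abs{\nabla b}>0$, and put $\kappa_b=-\div\nabla\Psi(\nabla b)$. For $u\in\Lip_c(\Lambda)$, convexity and integration by parts give
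\[\int_\Lambda\big(\Psi(\nabla u)-\Psi(\nabla(u\wedge b))\big)\ge\int_\Lambda\kappa_b(u-b)^+ .\]
This passes to the envelope. Hence $(\eta,(u-b)^+)\ge\int\kappa_b(u-b)^+$ for all $[u,\eta]\in A$.

Fix $\xi_0\notin\overline\Lambda$ and $R_0$ such that $\varrho(\xi)=R_0-\abs{\xi-\xi_0}\ge1$ on $\Lambda$. Then $\kappa_\varrho=(d-1)/\abs{\xi-\xi_0}\ge2c$ for some $c>0$. Choose $\delta\in(0,\frac12)$ such that $\kappa_{\varrho+v}\ge c$ whenever $\norm v_{C^2}\le\delta$. Given a polygonal path $g$, set
\[k=\delta^{-1}\Big(1+\sup_{s\le t}\norm{g_s}_{C^2}\Big),\qquad b_s=k\varrho+g_s+(\norm x_\infty-cs)^+ .\]
Then $b_s\ge0$ and $\kappa_{b_s}\ge k^{p-1}c\ge c$ for $s\le t$. For $u=u(x;\dot g)$ we obtain
\[\tfrac12\tfrac d{ds}\norm{(u_s-b_s)^+}_2^2\le\int_\Lambda(c-\kappa_{b_s})(u_s-b_s)^+\le0.\]
So $u_t\le b_t$. The lower bound is symmetric, and (E2) follows.

(ii) Now $W^{1,p}_0(\Lambda)\subset L^2(\Lambda)$, so an invariant measure exists by \eqref{eq:energy} and Theorem \ref{thm:existence}. For $\zeta,\zeta'\in\R^d$ we have $(\Phi(\zeta)-\Phi(\zeta'))\cdot(\zeta-\zeta')\ge c\abs{\zeta-\zeta'}^2(\abs\zeta+\abs{\zeta'})^{p-2}$. As in \cite{LT}, H\"older's inequality then gives
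\begin{equation}\label{eq:LT}
(Au-Av,u-v)\ge c\norm{u-v}^2(\norm{\nabla u}_p+\norm{\nabla v}_p)^{p-2}.
\end{equation}
Put $r(u)=(1+\norm u^2)^{1/2}$. Its gradient $u/r(u)$ is $1$-Lipschitz and has norm at most $1$. Also $(Au,u)/r(u)\ge c(\norm{\nabla u}_p^{p-1}-1)$. For $u=u(x;\dot W^n)$ and $t\in\N$, the chain rule and \eqref{eq:bar} give
\begin{equation}\label{eq:subgauss}
r(u_t)+c\int_0^t\norm{\nabla u_s}_p^{p-1}\,ds\le r(x)+ct+\sum_{t_k<t}(\Delta_k,e_k)+\sum_{t_k<t}\norm{\Delta_k}^2,
\end{equation}
where $e_k$ is $\Fscr_{t_k}$-measurable and $\norm{e_k}\le1$. The first sum exceeds $\lambda>0$ with probability at most $e^{-\lambda^2/(2\sigma^2t)}$. The second converges in probability to $\sigma^2t$ as $n\to\infty$.

Let $t\ge r(x)\vee r(y)$. Outside an event of probability $2e^{-t/(2\sigma^2)}+o(1)$, the integral in \eqref{eq:subgauss} is at most $Ct$ for both starting points. On a set of times of measure at least $t/2$, both gradient norms are then bounded by a constant. Using \eqref{eq:LT} on this set and letting $n\to\infty$, we find $\gamma>0$ such that
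\[\P\big[\norm{X^x_t-X^y_t}>e^{-\gamma t}\norm{x-y}\big]\le2e^{-\gamma t}.\]
The distance is non-increasing. Hence, for all $t\ge0$ and $m\ge1$,
\[\E\norm{X^x_t-X^y_t}^m\le Ce^{-\gamma(t-\norm x-\norm y)}\norm{x-y}^m .\]
In particular \eqref{eq:PL} is synchronizing. By \eqref{eq:subgauss} with $t=1$, $\norm{X^x_1}$ has Gaussian tails. Integrating in $y$ against $P_1(x,\cdot)$ therefore gives $\mathcal W_m(P_t(x,\cdot),P_{t+1}(x,\cdot))\le C(x,m)e^{-\gamma t/m}$. Summing over $t,t+1,\dots$ completes the proof.
\end{proof}

\end{document}
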